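\documentclass{amsart}
\usepackage{amssymb}

\newcommand\pa{\partial}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\sD{{\mathsf D}}
\newcommand\sE{{\mathsf E}}
\newcommand\sB{{\mathsf B}}
\newcommand\sS{{\mathsf S}}
\newcommand\gt{\tilde g}
\newcommand\ut{\tilde u}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\curl{\operatorname{curl}}
\newcommand\diag{\operatorname{diag}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[The vanishing Weyl tensor conjecture]
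{The vanishing Weyl tensor conjecture\\ for barotropic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tod conjectured that a perfect fluid cosmology with an isotropic singularity
at which the Weyl tensor vanishes is a Friedmann--Robertson--Walker model.
This is known for the linear equations of state $p=(\gamma-1)\rho$,
$1<\gamma\leq 2$. We show that the conjecture is false for general barotropic
fluids. In our example the equation of state is smooth, causal and asymptotic
to that of radiation, with $\rho p''=O(\log^3\rho)$, and the Weyl tensor
vanishes to infinite order at the singularity. We also prove the conjecture,
without symmetry assumptions, when the conformal metric is smooth,
$0\leq p'\leq C$ and $\rho|p''|\leq Cp'$. This class includes dust and allows
a cosmological constant.
\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ be a $3$-manifold, and let $\gt$ be a Lorentzian metric on
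$[0,T_0)_T\times Y$, smooth up to the boundary $Y=\{T=0\}$, for which $dT$ is
timelike. A metric $g$ on $\{T>0\}$ has an {\em isotropic singularity} at $Y$
if $g=\Omega(T)^2\gt$, where $\Omega$ is smooth and positive for $T>0$ and
\begin{equation}\label{eq:isotropic}
\Omega\to0,\qquad \frac{\Omega'}{\Omega}\to\infty,\qquad
\frac{\Omega\Omega''}{(\Omega')^2}\to\lambda<1\qquad\text{as }T\to0.
\end{equation}
This is the smooth version of the definition of Goode and Wainwright
\cite{GW}, who ask for three derivatives. We study smooth solutions of the
Einstein--Euler equations
\begin{equation}\label{eq:Einstein}
G_{ab}=S_{ab}:=(\rho+p)u_au_b+p\,g_{ab},\qquad g(u,u)=-1,
\end{equation}
with a {\em barotropic} equation of state $p=p(\rho)$.

The Weyl tensor $C_{abc}{}^d$ is conformally invariant, so it extends smoothly
to $Y$. Penrose \cite{Penrose} proposed, as a low entropy condition on the
universe, that it should vanish there. The Friedmann--Robertson--Walker (FRW)
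models are conformally flat, so they have this property, and Tod \cite{Tod87}
conjectured that no other fluid solution does. The statement is also known as
the FRW conjecture. It is discussed in \cite{GCW}, and appears in the
following form in \cite[Conjecture~1]{SE} and, for $-1<\lambda<1$, in
\cite[Conjecture~4.1]{ES}.

\begin{conj*}
Suppose that a barotropic perfect fluid spacetime has an isotropic singularity
at which the rescaled velocity $\Omega u$ is regular and the Weyl tensor
vanishes. Then it is an FRW model.
\end{conj*}

Our main result is a counterexample.

\begin{thm}\label{thm:counter}(See Section~\ref{sec:limit}.)
There is an equation of state $p\in C^\infty([0,\infty))$ with $p(0)=0$,
$\frac14\leq p'\leq\frac12$, and
\begin{equation}\label{eq:eos-asymp}
p-\frac\rho3\to0,\qquad p'\to\frac13,\qquad \rho\,p''=O(\log^3\rho)
\qquad\text{as }\rho\to\infty,
\end{equation}
for which \eqref{eq:Einstein} has a solution with the following properties.
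\begin{enumerate}
\item It has an isotropic singularity at $Y=\TT^3$, with $\lambda=0$.
\item The tensors $\gt-(-dT^2+dx^2+dy^2+dz^2)$ and $\Omega u-\pa_T$ are smooth
up to $Y$ and vanish there to infinite order. Hence so does the Weyl tensor.
\item The Weyl tensor does not vanish identically in any neighborhood of $Y$.
In particular the solution is not an FRW model.
\end{enumerate}
\end{thm}

The conformal metric of the flat FRW model with the same equation of state has
the same Taylor series at $Y$. Thus even the full Taylor series does not
determine the solution. The growth of $\rho p''$ in \eqref{eq:eos-asymp} cannot
be replaced by boundedness, because of our second result.

\begin{thm}\label{thm:rigid}(See Section~\ref{sec:rigid}.)
Suppose that $p$ is smooth and that, for large $\rho$,
\begin{equation}\label{eq:tame}
0\leq p'\leq C,\qquad \rho\,|p''|\leq Cp'.
\end{equation}
If a solution of \eqref{eq:Einstein} has an isotropic singularity at which the
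Weyl tensor vanishes, then near $Y$ the Weyl tensor and the shear, vorticity
and acceleration of $u$ all vanish. Thus the solution is locally an FRW model
there.
\end{thm}

Condition \eqref{eq:tame} holds for $p=(\gamma-1)\rho$ with any $\gamma\geq1$,
including dust, and for the adiabatic mixture of dust and radiation
$\rho=n+3an^{4/3}$, $p=an^{4/3}$, $a>0$. It is preserved by
$(\rho,p)\mapsto(\rho+\Lambda,p-\Lambda)$, so a cosmological constant is
allowed.

\begin{rem}
The equation of state in Theorem~\ref{thm:counter} is constructed together with
the solution, and is not proposed as a model of real matter. We do not claim
that the exponent $3$ in \eqref{eq:eos-asymp} is optimal. The proof of
Theorem~\ref{thm:rigid} uses the smoothness of $\gt$, and does not cover
conformal metrics which are only $C^3$.
\end{rem}

The conjecture was proved for $p=\rho/3$ by Newman \cite{Newman}, with the
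existence and uniqueness theorem of Claudel and Newman \cite{CN}. Anguige and
Tod \cite{AT1} proved it for $p=(\gamma-1)\rho$, $1<\gamma\leq2$, and treated
dust in the spatially homogeneous case. These authors show that the metric
induced on $Y$ determines the solution. Homogeneous radiation models with a
cosmological constant are treated in \cite{Tod07}. For collisionless matter the
analogous statement is false \cite{AT2}, since the initial distribution
function provides additional free data. No such data are involved in
Theorem~\ref{thm:counter}.

The two theorems are proved by independent arguments. For
Theorem~\ref{thm:rigid}, an indicial computation shows that the Weyl tensor
vanishes to infinite order, and a weighted estimate then shows that it is zero.
These two steps are a standard route to uniqueness in Fuchsian problems; see
for instance \cite{Vasy} for the Klein--Gordon equation at a de Sitter-like
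conformal boundary. We apply them to the tensors which measure the deviation
from an FRW model. These satisfy a symmetric hyperbolic system, as in
Friedrich's formulation of the equations \cite{Friedrich}.

For Theorem~\ref{thm:counter} we use plane sound waves whose wave numbers are
the Fibonacci numbers $k_j$. The waves $k_{j+2}$ and $k_{j+1}$ interact to
produce a much smaller wave $k_j$. A small oscillation in the sound speed, met
as the density falls, amplifies the new wave, and the process repeats. In this
way a perturbation arrives from infinite frequency in finite time. Resonance
with an oscillating propagation speed underlies the linear counterexamples of
Colombini, De Giorgi, Jannelli and Spagnolo \cite{CDS,CJS}, and is known in
cosmology as sound speed resonance \cite{CTWY}. Nonlinear cascades from
infinite frequency have been used to prove non-uniqueness for other equations,
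for instance in \cite{Christ,CDP}.

Section~\ref{sec:rigid} contains the proof of Theorem~\ref{thm:rigid}. In
Section~\ref{sec:plane} we reduce the equations in plane symmetry. In
Section~\ref{sec:speed} we introduce the oscillating sound speeds and prove the
linear and energy estimates. One step of the cascade is carried out in
Section~\ref{sec:cascade}, and in Section~\ref{sec:limit} we pass to the limit.

\section{Rigidity near the singularity}\label{sec:rigid}
In this section the hypotheses of Theorem~\ref{thm:rigid} are in force. All
estimates are for small $T$, locally uniformly on $Y$. We write
\begin{equation*}
q=\Omega/\Omega',\qquad \ut=\Omega u,\qquad \mu=\rho+p,\qquad
V=(-\gt^{-1}(dT,dT))^{1/2}.
\end{equation*}
By \eqref{eq:isotropic}, $q\to0$ and $q'\to1-\lambda>0$, so $q$ is comparable
to $T$.

Let $D$ be the covariant derivative of $g$ projected orthogonally to $u$, and
let a dot denote the projected derivative along $u$. Let $\Theta$, $\sigma$,
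$\omega$, $a$ be the expansion, shear, vorticity and acceleration of $u$. Let
$E$, $B$ be the electric and magnetic parts of the Weyl tensor, and put
$X=D\rho/\mu$. Norms of these tensors are taken with respect to $g$. The Euler
equations are $\dot\rho=-\Theta\mu$ and $a=-p'X$.

We say that a tensor field has {\em order $N$} if it and its
$\tilde\nabla$-derivatives along $\gt$-unit vectors orthogonal to $u$ have
coordinate components $O(T^N)$. Orders add under products.

\begin{lemma}\label{lemma:regular}
The quantities $\ut$, $\hat\rho=\Omega^2q^2\rho$ and $\hat\mu=\Omega^2q^2\mu$
have order $0$, and
\begin{equation}\label{eq:leading}
\ut T=V+O(T),\qquad \hat\rho=3V^2+O(T),\qquad \hat\mu=2(1+q')V^2+O(T).
\end{equation}
The function $q$ has order $1$, and a smooth tensor which is $O(T^N)$ has order
$N$. Moreover $\tilde\nabla\ut$ is bounded, and
\begin{equation}\label{eq:kinematic}
\Omega\Theta=3q^{-1}\ut T+O(1),\qquad
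\Omega\,(|\sigma|+|\omega|+|a|+|D\log\Omega|)=O(1).
\end{equation}
\end{lemma}

\begin{proof}
The conformal transformation law for the Einstein tensor gives
\begin{equation*}
q^2G=2(1+q')\,dT^2+(2q'-1)V^2\gt+qG_1+q^2G_2,
\end{equation*}
with $G_1,G_2$ smooth up to $Y$. Regard $q$ and $q'$ as parameters. At $q=0$,
the unit normal $\mathbf n$ to the level sets of $T$ is an eigenvector of this
tensor with a simple eigenvalue. Hence $\ut$, $\hat\rho$ and
$\hat p=\Omega^2q^2p$ are smooth functions of the point, $q$ and $q'$. At $q=0$
they equal $\mathbf n$, $3V^2$ and $(2q'-1)V^2$. This proves
\eqref{eq:leading}, and shows that $\rho\to\infty$ at $Y$.

Since $q\,\ut(\log\Omega q)$ and $p'$ are bounded, the identity
$\ut p=p'\,\ut\rho$ gives $q\,\ut\hat p=p'q\,\ut\hat\rho+O(1)$. Here
\begin{equation*}
q\,\ut\hat p=(2V^3+O(T))\,qq''+O(1),\qquad q\,\ut\hat\rho=O(T)\,qq''+O(1).
\end{equation*}
Therefore $qq''$ is bounded. As $\ut-\mathbf n$ is $q$ times a smooth function
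of the point, $q$ and $q'$, it follows that $\tilde\nabla\ut$ is bounded. A
$\gt$-unit vector $v$ orthogonal to $u$ satisfies $vT=O(T)$, so $vq=O(T)$ and
$vq'=O(1)$. This proves the statements about orders and the bound on
$D\log\Omega$. The rest of \eqref{eq:kinematic} follows by expressing
$\nabla u$ through $\tilde\nabla\ut$ and $d\log\Omega=dT/q$.
\end{proof}

In particular each flow line near $Y$ reaches $Y$ in finite $\gt$-proper time.

\begin{lemma}\label{lemma:Bianchi}
If $C_{abc}{}^d=O(T^N)$ with $N\geq1$, then
\begin{equation}\label{eq:Bianchi}
\Omega\,(|\sigma|+|\omega|+|X|)+\Omega^2|Da|=O(T^{N+1}).
\end{equation}
Moreover $\omega=0$ near $Y$.
\end{lemma}

\begin{proof}
The Schouten tensor of $g$ is $P_{ab}=\frac12\mu u_au_b+\frac16\rho g_{ab}$,
and $2\nabla_{[a}P_{b]c}$ equals $\nabla_dC_{abc}{}^d$ up to sign. Decomposing
along $u$ and its orthogonal complement shows that $D\rho$, $\mu\sigma$ and
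$\mu\omega$ are constant multiples of parts of this tensor. On the other hand
\begin{equation*}
q\,\nabla_dC_{abc}{}^d=q\,\tilde\nabla_dC_{abc}{}^d+C_{abc}{}^d\,\pa_dT
\end{equation*}
has order $N$. Dividing by $\mu=\hat\mu/(\Omega q)^2$ gives the bounds on
$\sigma$ and $\omega$, and shows that the one-form $X$ has order $N+1$. The
projected derivatives of $g$ and $\gt$ differ by terms containing
$D\log\Omega$, so $\Omega^2|DX|=O(T^{N+1})$. Since
$Da=-p'DX-\mu p''X\otimes X$, \eqref{eq:Bianchi} follows from \eqref{eq:tame}.

For a barotropic fluid the vorticity equation \cite[(27), (30)]{EvE} can be
written as $(\mu\omega)\dot{}=-\frac53\Theta\mu\omega+\sigma(\mu\omega)$. By
\eqref{eq:kinematic}, $f=|\Omega^5\mu\omega|^2$ satisfies $|\ut f|\leq Cf$. By
\eqref{eq:Bianchi} with $N=1$, $f=O(\Omega^4)$ tends to $0$ at $Y$. Gronwall's
inequality gives $f=0$.
\end{proof}

With $\omega=0$, the Ricci and Bianchi identities
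\cite[(31), (32), (40), (41)]{EvE} give $D_a\Theta=\frac32D^b\sigma_{ab}$ and
\begin{equation}\label{eq:system}\begin{split}
\dot E-\curl B&=-\Theta E-\tfrac12\mu\sigma+\sigma*E+a*B,\\
\dot B+\curl E&=-\Theta B+\sigma*B+a*E,\\
\dot\sigma_{ab}+D_{\langle a}(p'X_{b\rangle})
&=(-\tfrac23\Theta\sigma-E+\sigma*\sigma+a*a)_{ab},\\
\dot X_a+\tfrac32D^b\sigma_{ab}&=(p'-\tfrac13)\Theta X_a-\sigma_a{}^bX_b.
\end{split}\end{equation}
Here $*$ denotes a universal bilinear expression, and angle brackets denote the
symmetric trace-free part. The last equation is the commutation identity
$(Df)\dot{}=D\dot f+a\dot f-(\frac13\Theta+\sigma)Df$ for $f=\int d\rho/\mu$.

\begin{prop}\label{prop:flat}
The Weyl tensor vanishes to infinite order at $Y$.
\end{prop}

\begin{proof}
Suppose that it is $O(T^N)$, $N\geq1$. Fix a flow line, let $V_0$ be the value
of $V$ at its endpoint on $Y$, and use $t=\log\Omega$ as parameter. In a Fermi
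transported $g$-orthonormal frame put
\begin{equation*}
\sE=\Omega^2E,\qquad \sB=\Omega^2B,\qquad \sS=V_0\,\Omega q^{-1}\sigma.
\end{equation*}
All three are $O(T^N)$, and $\sE,\sB$ are the components of the Weyl tensor of
$\gt$. Since $E_{ab}$ and $B_{ab}$ have order $N$, their curls have norm
$O(\Omega^{-3}T^N)$. Now $d/dt=(\Omega q/\ut T)\,u$ and $d\log q/dt=q'$. So the
two lemmas and \eqref{eq:system} give, modulo $O(T^{N+1})$,
\begin{equation*}
\frac{d\sE}{dt}\equiv-\sE-(1+q')\sS,\qquad
\frac{d\sS}{dt}\equiv-\sE-(1+q')\sS,\qquad
\frac{d\sB}{dt}\equiv-\sB.
\end{equation*}
We integrate from $Y$, where all three vanish, using $dt=dT/q$. This gives
$\sB\equiv0$ and $\sE-\sS\equiv0$. Then $d\sE/dt\equiv-(2+q')\sE$, so
$\sE\equiv0$. Thus the Weyl tensor is $O(T^{N+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $L=\Omega q$, let $\epsilon_{abc}$ be the volume form on $u^\perp$, and put
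\begin{equation*}
e=L^2(|E|^2+|B|^2)+|\sigma|^2+\tfrac23p'|X|^2,\qquad
F^a=2L^2\epsilon^{abc}E_{bd}B_c{}^d+2p'\sigma^{ab}X_b.
\end{equation*}
Then $|F|+|a|^2\leq Ce$. By Lemma~\ref{lemma:regular}, $\mu=O(L^{-2})$, while
$\Theta$, $|\sigma|$, $|a|$, $\dot L/L$ and $|DL|/L$ are $O(L^{-1})$. By
\eqref{eq:tame}, $(p')\dot{}=-\Theta\mu p''=O(p'/L)$. When \eqref{eq:system} is
substituted into $\dot e+D_aF^a$, the spatial derivatives of $E,B,\sigma$ and
$p'X$ cancel. We obtain
\begin{equation*}
\nabla_a(eu^a+F^a)\leq Ce/L.
\end{equation*}

In local coordinates $(T,y)$ put $J^a=|\det g|^{1/2}(eu^a+F^a)$. Since $F$ is
orthogonal to $u$, the component $J^0$ is comparable to $\Omega^3e$ for small
$T$, and
\begin{equation*}
|(J^1,J^2,J^3)|\leq CJ^0,\qquad \pa_aJ^a\leq CJ^0/T.
\end{equation*}
Hence $I(T)=\int_{|y-y_0|\leq\delta-CT}J^0\,dy$ satisfies $I'\leq CI/T$, so
$T^{-C}I$ is non-increasing. By Proposition~\ref{prop:flat} and
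\eqref{eq:Bianchi}, $I=O(T^N)$ for every $N$. Therefore $I=0$, and
$E$, $B$, $\sigma$, $a$ vanish near $y_0$. We already know that $\omega=0$. A
perfect fluid solution with geodesic, shear-free and irrotational flow is
locally FRW; see \cite[Section~4]{EvE}.
\end{proof}

\section{Plane symmetric solutions}\label{sec:plane}
We turn to Theorem~\ref{thm:counter}; the notation of Section~\ref{sec:rigid}
is no longer in force. We describe the equation of state by functions $\rho$,
$p$ and $c\in(0,1)$ of a parameter $\nu$, with
\begin{equation}\label{eq:eos}
\rho'=-3(\rho+p),\qquad p'=c^2\rho',\qquad \phi'=-3c.
\end{equation}
From now on a prime denotes the derivative of a function of $\nu$ or of the
time $\tau$ below. Thus $c$ is the sound speed, $e^{-3\nu}$ is the particle
density, and the last equation defines $\phi$ up to a constant.

On $\RR_\tau\times\TT^3$, $\TT=\RR/2\pi\ZZ$, let
\begin{equation*}
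g=-H^{-2}d\tau^2+b^2dx^2+e^{2\tau}(dy^2+dz^2),\qquad
u=\cosh\psi\,e_0+\sinh\psi\,e_1,
\end{equation*}
where $e_0=H\pa_\tau$, $e_1=b^{-1}\pa_x$, and $H,b,\psi,\nu$ depend on
$(\tau,x)$. These are areal coordinates, cf.\ \cite{LR}. Put $s=(Hb)^{-1}$.
Then $\nabla_{e_i}e_0=H\alpha_ie_1$ for $i=0,1$, where
\begin{equation}\label{eq:connection}
\alpha_0=-s\,\pa_x\log H,\qquad \alpha_1=\pa_\tau\log b.
\end{equation}
In the orthonormal frame,
\begin{gather*}
G^{00}=H^2(1+2\alpha_1),\qquad G^{01}=s\,\pa_xH^2,\qquad
G^{11}=-\pa_\tau H^2-3H^2,\\
S^{00}=(\rho+p)\cosh^2\psi-p,\qquad S^{01}=(\rho+p)\cosh\psi\sinh\psi,\\
S^{11}=(\rho+p)\sinh^2\psi+p.
\end{gather*}
With $u^\perp=\sinh\psi\,e_0+\cosh\psi\,e_1$, the Euler equations are
\begin{equation*}\begin{split}
-3u(\nu)+u^\perp(\psi)&=-H(\alpha_0\sinh\psi+(\alpha_1+2)\cosh\psi),\\
u(\psi)-3c^2u^\perp(\nu)&=-H(\alpha_0\cosh\psi+\alpha_1\sinh\psi).
\end{split}\end{equation*}
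In terms of the Riemann invariants $\phi(\nu)\pm\psi$ they become
\begin{equation}\label{eq:fluid}
(\pa_\tau+v_\pm\pa_x)(\phi\pm\psi)=F_\pm,\qquad
v_\pm=s\,\frac{\tanh\psi\pm c}{1\pm c\tanh\psi},
\end{equation}
where
\begin{equation*}
F_\pm=-\frac{2c+\alpha_0(c\tanh\psi\pm1)+\alpha_1(c\pm\tanh\psi)}
{1\pm c\tanh\psi}.
\end{equation*}

The {\em reduced system} consists of \eqref{eq:fluid} and
\begin{equation}\label{eq:metric}
\pa_\tau\log H=-\frac32-\frac{S^{11}}{2H^2},\qquad \pa_\tau\log b=\alpha_1,
\end{equation}
where, in place of \eqref{eq:connection}, we substitute
\begin{equation}\label{eq:alpha}
\alpha_0=-\frac{S^{01}}{2H^2},\qquad \alpha_1=\frac{S^{00}}{2H^2}-\frac12.
\end{equation}

\begin{lemma}\label{lemma:constraint}
For a solution of the reduced system,
$\mathcal C=e^{3\tau}(\pa_xH^2-S^{01}/s)$ is independent of $\tau$. If
$\mathcal C=0$, then \eqref{eq:Einstein} holds.
\end{lemma}

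\begin{proof}
For any values of $\alpha_0,\alpha_1$, a linear combination of the equations
\eqref{eq:fluid} is the momentum equation
\begin{equation*}
\pa_\tau S^{01}+s\,\pa_xS^{11}+2(\alpha_1+1)S^{01}+\alpha_0(S^{00}+S^{11})=0.
\end{equation*}
By \eqref{eq:metric} and \eqref{eq:alpha}, the last two terms add up to
\begin{equation*}
\Big(1+\frac{S^{00}-S^{11}}{2H^2}\Big)S^{01}
=S^{01}\,\pa_\tau\log(e^{3\tau}/s).
\end{equation*}
Thus $\pa_\tau(e^{3\tau}S^{01}/s)=-e^{3\tau}\pa_xS^{11}
=\pa_\tau\pa_x(e^{3\tau}H^2)$, which is the first claim.

If $\mathcal C=0$, then \eqref{eq:connection} and \eqref{eq:alpha} agree, so
$S$ is divergence free. The only components of $G-S$ which can be non-zero are
then the equal $22$ and $33$ components. The $e_0$ component of the divergence
of $G-S$ is $2H(G^{22}-S^{22})$, so these vanish as well.
\end{proof}

The flat FRW solution is given by $\nu=\tau$, $\psi=0$ and
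\begin{equation*}
\bar H=(\rho(\tau)/3)^{1/2},\qquad \bar b=e^\tau,\qquad
\bar s=(\bar H\bar b)^{-1}.
\end{equation*}
Its sound horizon is $\eta(\tau)=\int_{-\infty}^\tau c\bar s$. For radiation
we have $c=c_0:=3^{-1/2}$, and we normalize so that $\rho=3p=3e^{-4\tau}$ and
$\bar s=e^\tau$.

\section{Oscillating sound speeds}\label{sec:speed}
Let $k_j$ be the Fibonacci numbers, so $k_{j+2}=k_{j+1}+k_j$, and put
\begin{equation*}
\tau_j=-j/20,\qquad I_j=[\tau_{j+1},\tau_j],\qquad \xi_j=k_je^{\tau_j}.
\end{equation*}
Time increases as $j$ decreases. We only use $j\geq j_0$, where $j_0$ is a
large constant. The numbers $\xi_j$ grow geometrically, and
$e^{2j/5}\leq\xi_j\leq k_j\leq e^{j/2}$.

Constants below are independent of $j$, of $j_0$, and of all the choices to be
made. On $I_j$ we write $\xi=\xi_j$, and use the notation
\begin{equation*}
f=O_*(a)\ \text{ if }|f|\leq j^Ca,\qquad\qquad
f\lesssim a\ \text{ if }f\leq e^{Cj}a.
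\end{equation*}

Fix $\chi\in C^\infty(\RR)$ which is positive on $(0,1/80)$, vanishes
elsewhere, and has integral $1$. A {\em choice of pulses} on $I_j$ consists of
\begin{itemize}
\item a translate $\chi_0$ of $\chi$ supported on the second or the third
quarter of $I_j$,
\item the translate $\chi_1$ of $\chi$ supported on the fourth quarter,
\item real numbers $\Gamma_0,\Gamma_1$ with $|\Gamma_i|\leq2j^3$.
\end{itemize}
Suppose that pulses are chosen on finitely many $I_j$. On each of these put
\begin{equation}\label{eq:c}
c(\tau)=c_0\exp\Big(\sum_{i=0,1}
\frac{2\Gamma_i\chi_i(\tau)}{c_0k_{j+i}e^\tau}\,\sin(2k_{j+i}\eta(\tau))\Big),
\end{equation}
and put $c=c_0$ elsewhere. Together with \eqref{eq:eos} and $\eta'=c\bar s$,
this is a system of ordinary differential equations for $(\rho,p,\eta)$. We
solve it forward from the radiation solution. Thus a pulse does not affect
these functions at earlier values of their argument.

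Whatever $\eta$ is, $c-c_0=O_*(\xi^{-1})$ on $I_j$. From \eqref{eq:eos},
\begin{equation}\label{eq:eos-int}\begin{split}
\rho+p&=4e^{-4\tau}\exp\Big(-\int_{-\infty}^\tau(3c^2-1)\Big),\\
3p-\rho&=-3\int_{-\infty}^\tau(3c^2-1)(\rho+p).
\end{split}\end{equation}
Since $e^{-4\tau_j}=e^{j/5}$, the solution exists with $\rho>0$ well beyond
$\tau_{j_0}$, and on $I_j$
\begin{equation}\label{eq:background}
3p-\rho=O_*(e^{j/5}\xi^{-1}),\qquad
\frac{3p}{\rho},\ \ e^{-\tau}\bar s,\ \ \frac{\eta'}{c_0e^\tau}
\ =\ 1+O_*(\xi^{-1}).
\end{equation}
Let $\beta=c'/(2c)$. Differentiating \eqref{eq:c} gives $\eta''/\eta'=O_*(1)$
and
\begin{equation}\label{eq:beta}\begin{split}
\beta&=\sum_i2\Gamma_i\chi_i\cos(2k_{j+i}\eta)+O_*(\xi^{-1}),\\
\beta'&=-\sum_i4c_0k_{j+i}e^\tau\,\Gamma_i\chi_i\sin(2k_{j+i}\eta)+O_*(1).
\end{split}\end{equation}
In particular $|\beta|\leq Cj^3$ and $|\beta'|\leq Cj^3\xi$. By induction, the
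derivatives of order $l$ of $c,\rho,p,\bar s^{\pm1}$ are bounded by $e^{C_lj}$
on $I_j$.

We measure the deviation from the FRW solution by $w=(w_+,w_-,w_3,w_4)$, where
\begin{equation*}
w_\pm=\Big(\frac{c_0}{c(\tau)}\Big)^{1/2}(\phi(\nu)-\phi(\tau)\pm\psi),\qquad
w_3=\log\frac H{\bar H},\qquad w_4=\log\frac b{\bar b}.
\end{equation*}
We always take $w$ so small that $|\nu-\tau|<1/80$. The first quarter of
$I_{j-1}$ carries no pulse, so the equations on $I_j$ then do not depend on the
pulses chosen later. Let $\sD=\diag(d_+,d_-,d_3,d_4)=\diag(1,-1,0,0)$ and
$Jw=(w_-,w_+,0,0)$.

\begin{lemma}\label{lemma:form}
On $I_j$ the reduced system takes the form
\begin{equation}\label{eq:w}
\pa_\tau w+\eta'\sD\,\pa_xw=(\beta J+B(\tau))w+\cN(w),\qquad
\cN(w)=\Lambda(\tau,w)\pa_xw+K(\tau,w).
\end{equation}
Here $\Lambda$ is diagonal and vanishes at $w=0$, and $K$ vanishes to second
order there. Their derivatives of order $l$ are bounded by $e^{C_lj}$. We have
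$B=B^0+O_*(\xi^{-1})$, where
\begin{equation}\label{eq:B0}\begin{gathered}
(B^0w)_\pm=-2w_\mp+\sqrt3\,w_3,\qquad (B^0w)_3=w_3-c_0(w_++w_-),\\
(B^0w)_4=\sqrt3\,(w_++w_-)-3w_3.
\end{gathered}\end{equation}
Modulo terms $O_*(e^\tau\xi^{-1})w_a\pa_xw_b$ and $O_*(1)w_aw_b$, the quadratic
part $\cN_2$ of $\cN$ has only the components
\begin{equation}\label{eq:N2}\begin{split}
\cN_2(w)_\pm\equiv{}&-\frac{e^\tau}3\big(w_+-w_-\mp\beta(w_++w_-)
\mp\sqrt3\,(w_3+w_4)\big)\pa_xw_\pm\\
&-\frac{\beta'}{12c_0}(w_++w_-)^2.
\end{split}\end{equation}
\end{lemma}

\begin{proof}
The right hand sides of \eqref{eq:fluid} and \eqref{eq:metric} are fixed smooth
functions of $c(\nu)$, $\psi$, $\rho(\nu)/H^2$ and $p(\nu)/H^2$. This gives the
form of $\cN$ and the bounds on its derivatives.

Let $\delta$ denote linearization at $w=0$, where $\alpha_0=0$, $\alpha_1=1$
and $\pa F_\pm/\pa c=-3$. Since $\delta\phi=-3c\,\delta\nu$, the variation of
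$c$ contributes $-3c'\delta\nu=2\beta\,\delta\phi$ to $\delta F_\pm$. This adds
$\beta(w_++w_-)$ to $\pa_\tau w_\pm$. The derivative of the factor
$(c_0/c)^{1/2}$ adds $-\beta w_\pm$. Together they give $\beta Jw$.

In the other linear terms we may, by \eqref{eq:background}, use the radiation
values of the coefficients. Then
\begin{gather*}
\delta\phi\pm\psi=w_\pm,\qquad \delta\rho=3\,\delta p=4H^2\delta\phi/c_0,\\
\delta\alpha_0=-2\psi,\qquad \delta\alpha_1=2\delta\phi/c_0-3w_3.
\end{gather*}
At fixed $c$ we get
\begin{equation*}
\delta F_\pm=-c_0\delta\alpha_1\mp(\delta\alpha_0+\psi)\pm3c_0^2\psi
=-2w_\mp+\sqrt3\,w_3.
\end{equation*}
The other two components of \eqref{eq:B0} follow from \eqref{eq:metric}.

The first line of \eqref{eq:N2} is $-\delta v_\pm\,\pa_xw_\pm$, where
\begin{equation*}
\delta v_\pm=\bar s\,\big((1-c^2)\psi\pm c'\delta\nu\mp c(w_3+w_4)\big),\qquad
\delta\nu=-\frac{1+O_*(\xi^{-1})}{6c_0}(w_++w_-).
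\end{equation*}
The quadratic terms without $x$-derivatives have coefficients $O_*(1)$, except
for the one containing $c''$. That term is $-\frac32c''(\delta\nu)^2$ in
$F_\pm$. As $c''=2c_0\beta'+O_*(1)$, it gives the second line.
\end{proof}

Write $w=\sum_k\hat w(k)e^{ikx}$ and $z_k=e^{ik\eta\sD}\hat w(k)$. Let
$U_k(\tau,\tau')$ be the propagator of the linear equation
\begin{equation}\label{eq:linear}
z'=e^{ik\eta\sD}(\beta J+B)e^{-ik\eta\sD}z.
\end{equation}
Then on $I_j$
\begin{equation}\label{eq:Duhamel}
z_k(\tau)=U_k(\tau,\tau_{j+1})z_k(\tau_{j+1})
+\int_{\tau_{j+1}}^\tau U_k(\tau,\tau')f_k(\tau')\,d\tau',\qquad
f_k=e^{ik\eta\sD}\widehat{\cN(w)}(k).
\end{equation}
Define the {\em bands} and the {\em gains}
\begin{equation*}
\cB_j=\{k:\ \big||k|-k_j\big|\leq k_j/10\},\qquad
g_i(\tau)=\exp\Big(|\Gamma_i|\int_{\tau_{j+1}}^\tau\chi_i\Big).
\end{equation*}
The bands are disjoint. Let $g_{(k)}=g_i$ if $k\in\cB_{j+i}$, $i=0,1$, and let
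$g_{(k)}=1$ otherwise. Let $B^\flat$ be the matrix obtained from $B^0$ by
keeping only the block with indices $3,4$.

\begin{lemma}\label{lemma:linear}
For $\tau'\leq\tau$ in $I_j$ and all $k\in\ZZ$,
\begin{equation}\label{eq:U-bound}
\|U_k(\tau,\tau')\|\leq Cg_{(k)}(\tau)/g_{(k)}(\tau').
\end{equation}
For $k=k_{j+i}$, $i=0,1,2$, let $U^0_k$ be the propagator of
$z'=(\Gamma_i\chi_iJ+B^\flat)z$, where $\Gamma_2\chi_2=0$. Then
\begin{equation}\label{eq:U-approx}
U_k(\tau,\tau')=U^0_k(\tau,\tau')
+O_*\big(\xi^{-1}g_{(k)}(\tau)/g_{(k)}(\tau')\big).
\end{equation}
\end{lemma}

\begin{proof}
Call $f(\tau)e^{in\eta}$ {\em oscillatory} if $f,f'=O_*(1)$ and
$|n|\geq k_j/10$. Since $|n|\eta'\geq\xi/C$, an integration by parts shows that
such a function has a primitive which is $O_*(\xi^{-1})$.

Suppose that the matrix in \eqref{eq:linear} is $A_1+A_2$, where $A_1=O_*(1)$
and the entries of $A_2$ are finite sums of oscillatory functions. Take
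$Q=O_*(\xi^{-1})$ with $Q'=A_2$. Then $\tilde z=(1-Q)z$ satisfies
\begin{equation}\label{eq:averaged}
\tilde z'=(A_1+O_*(\xi^{-1}))\tilde z.
\end{equation}

The entries coming from $\beta J$ are $\beta e^{\pm2ik\eta}$. By
\eqref{eq:beta}, modulo $O_*(\xi^{-1})$ they are sums of the terms
$\Gamma_i\chi_ie^{\pm2i(k+k_{j+i})\eta}$ and
$\Gamma_i\chi_ie^{\pm2i(k-k_{j+i})\eta}$. If $k\notin\cB_{j+i}$, both terms are
oscillatory. If $k\in\cB_{j+i}$, one of them is, and the other contributes a
matrix of norm $|\Gamma_i|\chi_i$. So we can arrange that
$\|A_1\|\leq g_{(k)}'/g_{(k)}+C$, which proves \eqref{eq:U-bound}.

For $k=k_{j+i}$, the entries $B^0_{ab}e^{i(d_a-d_b)k\eta}$ with $d_a\neq d_b$
are oscillatory too. By \eqref{eq:B0}, $B^0_{++}=B^0_{--}=0$. Thus
\eqref{eq:averaged} holds with $A_1=\Gamma_i\chi_iJ+B^\flat$. Since $U_k^0$
also satisfies \eqref{eq:U-bound}, Duhamel's formula gives \eqref{eq:U-approx}.
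\end{proof}

Let $\|\cdot\|_l$ be the norm of $H^l(\TT)$. The usual energy estimate for
\eqref{eq:w} loses a factor $\exp\int|\beta|$, which is too large for us. A
lower order correction to the energy removes this loss.

\begin{lemma}\label{lemma:energy}
Let $w$ be a smooth solution of \eqref{eq:w} on
$[\tau_{j+1},\tau]\subset I_j$, with $\|w\|_2\leq e^{-j^2}$. Then for $l\geq2$
\begin{equation*}
\|w(\tau)\|_l\leq e^{C_lj}\Big(\|w(\tau_{j+1})\|_l
+\sup_{[\tau_{j+1},\tau]}\|w\|_0\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Let
\begin{equation*}
\mathcal E=\|\pa_x^lw\|_0^2
+\frac{2\beta}{\eta'}\langle\pa_x^{l-1}w_+,\pa_x^lw_-\rangle.
\end{equation*}
The matrix $\beta J$ contributes
$4\beta\langle\pa_x^lw_+,\pa_x^lw_-\rangle$ to the derivative of the first
term. The operator $\eta'\sD\pa_x$ contributes the negative of this to the
derivative of the second term.

Since $\Lambda$ is diagonal, the standard commutator and Moser estimates
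\cite[Chapters~13 and~16]{Taylor} give
\begin{equation*}
|\langle\pa_x^l\cN,\pa_x^lw\rangle|+\|\cN\|_{l-1}\|w\|_l
\leq e^{C_lj}\|w\|_2\|w\|_l^2.
\end{equation*}
After one integration by parts in the second term of $\mathcal E$, these bound
all contributions of $\cN$. As $e^{C_lj-j^2}$ is bounded in $j$, we get
\begin{equation*}
\mathcal E'\leq C_l\|w\|_l^2+e^{Cj}\|w\|_{l-1}\|w\|_l.
\end{equation*}
By interpolation,
$e^{Cj}\|w\|_{l-1}\|w\|_l\leq\frac12\|\pa_x^lw\|_0^2+e^{C_lj}\|w\|_0^2$. The
same bound applies to the second term of $\mathcal E$. Hence
$\mathcal E'\leq C_l\mathcal E+e^{C_lj}\|w\|_0^2$, and Gronwall's inequality
completes the proof.
\end{proof}

\section{The cascade}\label{sec:cascade}
We call $w$ {\em symmetric} if $w_-(x)=w_+(-x)$ and $w_3,w_4$ are even. This
property is preserved by \eqref{eq:w}. For symmetric $w$ the first two
components of $z_k$ are complex conjugates; we write them as
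$\zeta_k,\bar\zeta_k$. On these, $U^0_{k_{j+i}}$ acts by solving
$\zeta'=\Gamma_i\chi_i\bar\zeta$. So it multiplies $\re\zeta$ by
$\exp\int\Gamma_i\chi_i$ and $\im\zeta$ by the reciprocal of this number.

Let $\Pi_S$ be the Fourier projection onto $S\subset\ZZ$, and put
\begin{gather*}
A_j=e^{-j^3},\qquad M_j=e^{j^{3/2}},\qquad \cF_j=\{\pm k_i:\ i\geq j\},\\
\cL_j=\{k:\ 0<|k|\leq\tfrac{11}{10}k_{j-1},\ |k|\neq k_{j-1}\}.
\end{gather*}
We say that a smooth symmetric function $w$ on $\TT$ satisfies $(\mathrm H_j)$
if
\begin{enumerate}
\item $\|w\|_2\leq M_jA_j$,
\item $|\hat w_+(k)|\geq\frac12A_j$ and $|\hat w(k)|\leq2A_j$ for
$k=k_j,k_{j+1}$,
\item $\|w-\Pi_{\cF_j}w\|_0\leq A_j^{3/2}$,
\item $\|\Pi_{\cL_j}w\|_0\leq A_j^{5/2}$,
\item $|\hat w(k_{j-1})|\leq j^4\xi_jA_j^2$.
\end{enumerate}
A pulse amplifies a whole band. Condition (iv) ensures that the bands to be
amplified later contain almost nothing besides their central frequencies.

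\begin{prop}\label{prop:step}
Let $j\geq j_0$, with $j_0$ sufficiently large. Suppose that the pulses before
$\tau_{j+1}$ have been chosen, and that $w(\tau_{j+1})$ satisfies
$(\mathrm H_{j+1})$. Then the pulses on $I_j$ can be chosen so that
\eqref{eq:w} has a smooth solution on $I_j$ with these initial data,
$\|w\|_2\leq M_jA_j$ on $I_j$, and $w(\tau_j)$ satisfies $(\mathrm H_j)$.
\end{prop}

\begin{proof}
Write $A=A_{j+1}$, $M=M_j$ and $R=A_j/A=e^{3j^2+3j+1}$. For large $j$, any
fixed power of one of
\begin{equation}\label{eq:scales}
e^j,\qquad M,\qquad R,\qquad A^{-1}
\end{equation}
is much smaller than any fixed positive power of the next. We use this without
further comment. For a complex number $\zeta$ let
$|\zeta|_\infty=\max(|\re\zeta|,|\im\zeta|)$.

\medskip\noindent
{\em Step 1: the choice of pulses.} Let
\begin{equation*}
P=\zeta_{k_{j+2}}(\tau_{j+1})\,\overline{\zeta_{k_{j+1}}(\tau_{j+1})},\qquad
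h(\tau)=\tfrac13k_je^\tau.
\end{equation*}
Then $A^2/4\leq|P|\leq4A^2$, $h$ is comparable to $\xi$, and $h'=h$. Put
\begin{equation*}
Z^0(\tau)=\zeta_{k_j}(\tau_{j+1})-ih(\tau_{j+1})P
-2iP\int_{\tau_{j+1}}^\tau h.
\end{equation*}
The values of $Z^0$ at the left endpoints of the second and third quarters of
$I_j$ differ by at least $\xi A^2/C$. So at one of these endpoints, $\tau_*$,
the value $Z_*=Z^0(\tau_*)$ satisfies
\begin{equation}\label{eq:seed}
|Z_*|_\infty\geq\xi A^2/C,\qquad Z_*=O_*(\xi A^2).
\end{equation}
The upper bound uses (v). Let the support of $\chi_0$ start at $\tau_*$, and
define $|\Gamma_0|$, $|\Gamma_1|$ by
\begin{equation}\label{eq:Gamma}
e^{|\Gamma_0|}\,|Z_*|_\infty=A_j,\qquad
e^{|\Gamma_1|}\,|\zeta_{k_{j+1}}(\tau_{j+1})|_\infty=A_j.
\end{equation}
In each case we take $\Gamma_i>0$ if the real part attains $|\cdot|_\infty$,
and $\Gamma_i<0$ otherwise. Then $|\Gamma_0|=j^3+O(j^2)$ and
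$|\Gamma_1|=O(j^2)$, so this choice is allowed.

Let $m=Ag_0+g_1$, which is a non-decreasing function of $\tau$. We have
\begin{equation}\label{eq:gains}
A^2g_0\leq CA_j/\xi,\qquad 1\leq m\leq4R,\qquad m^2\leq3g_0.
\end{equation}
For the last inequality, note that $g_1=1$ on the first three quarters, while
$g_0\geq A^{-1/2}$ on the fourth.

\medskip\noindent
{\em Step 2: upper bounds.} The system \eqref{eq:w} is symmetric hyperbolic. It
has a smooth solution which continues as long as $\|w\|_2$ stays small
\cite[Chapter~16]{Taylor}. We work on an interval starting at $\tau_{j+1}$ on
which
\begin{equation}\label{eq:bootstrap}
\|w\|_2\leq M^2mA.
\end{equation}
By (i), this holds strictly at $\tau_{j+1}$.

Write $w=w^\sharp+r$ with $w^\sharp=\Pi_{\cF_j}w$. By Lemma~\ref{lemma:form},
\begin{equation}\label{eq:N-bounds}
\|\cN(w)\|_0\leq e^{Cj}\|w\|_2^2\leq A^{3/2},\qquad
\|\cN(w)-\cN_2(w^\sharp)\|_{-1}\lesssim\|w\|_2\|r\|_0+\|w\|_2^3.
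\end{equation}
For the second bound one writes
$w^\sharp_a\pa_xr_b=\pa_x(w^\sharp_ar_b)-r_b\pa_xw^\sharp_a$. On frequencies
$|k|\leq k_{j+1}$ the $H^{-1}$ norm may be replaced by the $L^2$ norm.

The frequencies of $\cN_2(w^\sharp)$ are sums of two elements of $\cF_j$. We
have $k_i+k_{i'}>k_{j+1}$ for $i,i'\geq j$, and $k_{i'}-k_i\geq k_{i+1}$ for
$i'\geq i+2$. So the only such sums in the interval $(0,k_{j+1})$ are
\begin{equation}\label{eq:sums}
k_{j-1}=k_{j+1}-k_j\qquad\text{and}\qquad k_j=k_{j+2}-k_{j+1}.
\end{equation}

We first apply \eqref{eq:Duhamel} and \eqref{eq:U-bound} outside $\cB_j$. Using
the first bound in \eqref{eq:N-bounds} and (i)--(iii), we get
\begin{equation}\label{eq:off-band}\begin{gathered}
|\hat w(k_{j+1})|\leq Cg_1A,\qquad |\hat w(k_{j+2})|\leq CA,\\
\|\Pi_{\cF_{j+2}}w\|_0\lesssim MA,\qquad
\|r-\Pi_{\cB_j}r\|_0\leq Cg_1A^{3/2}.
\end{gathered}\end{equation}

Next let $r^\flat=\Pi_{\cB_j}r$. Its frequencies lie in
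$\cB_j\setminus\{\pm k_j\}\subset\cL_{j+1}$, so its initial norm is at most
$A^{5/2}$. By \eqref{eq:sums}, $\cN_2(w^\sharp)$ has no frequencies in this
set. By \eqref{eq:N-bounds} and \eqref{eq:off-band}, the forcing term for
$r^\flat$ therefore has norm $\lesssim M^2m^2A^{5/2}+M^2A_j\|r^\flat\|_0$. As
$m^2\leq3g_0$, Duhamel's formula gives
\begin{equation*}
\sup\frac{\|r^\flat\|_0}{g_0}\lesssim
M^2A^{5/2}+M^2A_j\sup\frac{\|r^\flat\|_0}{g_0}.
\end{equation*}
The last term can be absorbed. Together with \eqref{eq:off-band}, this yields
\begin{equation}\label{eq:remainder}
\|r\|_0\lesssim M^2mA^{3/2},\qquad
\|\cN(w)-\cN_2(w^\sharp)\|_{-1}\lesssim M^4R^2A^{5/2}.
\end{equation}

Finally, \eqref{eq:sums}--\eqref{eq:remainder} give
$|f_{k_j}|\lesssim g_1A^2\lesssim g_0A^2$. With (v), it follows that
$|\hat w(k_j)|\lesssim g_0A^2\leq mA$. Adding these bounds and using
Lemma~\ref{lemma:energy}, we obtain
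\begin{equation*}
\|w\|_2\lesssim(M+m)A.
\end{equation*}
This improves \eqref{eq:bootstrap}. So the solution exists on all of $I_j$, the
estimates above hold there, and $\|w\|_2\leq e^{Cj}A_j\leq M_jA_j$.

This proves part (i) of $(\mathrm H_j)$. Part (iii) follows from
\eqref{eq:remainder}, since $e^{Cj}M^2R\leq R^{3/2}$. The set
$\cL_j\subset\cL_{j+1}$ meets neither $\cB_j\cup\cB_{j+1}$ nor the frequencies
of $\cN_2(w^\sharp)$. So (iv) follows from \eqref{eq:Duhamel} and
\eqref{eq:remainder}, since $e^{Cj}M^4R^2\leq R^{5/2}$.

\medskip\noindent
{\em Step 3: the new wave.} We work on the first three quarters of $I_j$, where
$\chi_1=0$. For $k=k_{j+1},k_{j+2}$ we have $z_k=O(A)$ and $z_k'=O_*(A)$ there.
By \eqref{eq:U-approx} and \eqref{eq:N-bounds},
\begin{equation}\label{eq:parents}
\zeta_k(\tau)=\zeta_k(\tau_{j+1})+O_*(A/\xi).
\end{equation}

We compute $f_{k_j}$ modulo $O_*(A^2)$. By \eqref{eq:sums} and
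\eqref{eq:remainder}, it suffices to insert the frequencies $k_{j+2}$ and
$-k_{j+1}$ into \eqref{eq:N2}, keeping the main terms of \eqref{eq:beta}. The
components $3$ and $4$ are then zero. The $+$ component is a sum of products of
\begin{itemize}
\item a component $a$ of $z_{k_{j+2}}$ and a component $b$ of $z_{-k_{j+1}}$,
\item a coefficient which, together with its derivative, is $O_*(\xi)$,
\item a factor $e^{in\eta}$, where
\begin{equation*}
n=(1-d_a+2\varepsilon)k_j+(d_b-d_a)k_{j+1}.
\end{equation*}
\end{itemize}
Here $\varepsilon=\pm1$ for the terms containing $\beta$ or $\beta'$, and
$\varepsilon=0$ for the others.

The ratio $k_{j+1}/k_j$ tends to the golden ratio, so both it and its double
are at distance more than $1/10$ from $\ZZ$. Hence $|n|\geq k_j/10$ except in
two cases, in which $n=0$. The first is $a=b=+$, $\varepsilon=0$. It comes from
the term $-\frac13e^\tau w_+\pa_xw_+$, and by \eqref{eq:parents} it contributes
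$-ihP$. The second is $a=b=-$, $\varepsilon=-1$. It comes from the term
\begin{equation*}
-\frac{\beta'}{12c_0}\,w_-^2\equiv h\,\Gamma_0\chi_0\sin(2k_j\eta)\,w_-^2,
\end{equation*}
and contributes $ih\Gamma_0\chi_0\bar P$. The $-$ component of $f_{k_j}$ is the
conjugate of the $+$ component.

The terms with $n\neq0$ have primitives $O_*(A^2)$. Since the matrix in
\eqref{eq:linear} is $O_*(1)$, an integration by parts shows that they
contribute $O_*(g_0A^2)$ to \eqref{eq:Duhamel}. The initial value of $z_{k_j}$
and the two terms with $n=0$ are $O_*(\xi A^2)$. For these, replacing $U_{k_j}$
by $U^0_{k_j}$ costs $O_*(g_0A^2)$, by \eqref{eq:U-approx}. By
\eqref{eq:gains}, all these errors are $o(A_j)$ as $j\to\infty$.

We conclude that the components $3$ and $4$ of $z_{k_j}$ are $o(A_j)$, and that
$\zeta_{k_j}=\zeta+o(A_j)$, where $\zeta$ has the same initial value and
\begin{equation*}
\zeta'=\Gamma_0\chi_0\bar\zeta+ih\Gamma_0\chi_0\bar P-ihP.
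\end{equation*}
Put $Z=\zeta-ihP$. Since $h'=h$, this equation becomes
\begin{equation*}
Z'=\Gamma_0\chi_0\bar Z-2ihP.
\end{equation*}
Thus $Z=Z^0$ for $\tau\leq\tau_*$. If $\Gamma_0>0$, then for $\tau\geq\tau_*$
\begin{equation*}
\re Z(\tau)=g_0(\tau)\Big(\re Z_*+O(\xi A^2)\int_{\tau_*}^\tau g_0^{-1}\Big),
\qquad \im Z=O_*(\xi A^2).
\end{equation*}
If $\Gamma_0<0$, the real and imaginary parts are interchanged. The integral
tends to $0$ as $|\Gamma_0|\to\infty$, by dominated convergence, because $\chi$
is positive on $(0,1/80)$. By \eqref{eq:seed} and \eqref{eq:Gamma}, we get
$|\zeta_{k_j}|\leq(1+o(1))A_j$, with equality once the pulse has ended.

\medskip\noindent
{\em Step 4: conclusion.} On the fourth quarter $g_0$ is constant. By
\eqref{eq:U-approx} and \eqref{eq:N-bounds}, $\zeta_{k_j}$ changes by $o(A_j)$
there, and the components $3$ and $4$ remain $o(A_j)$. The same estimates give
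\begin{equation*}
z_{k_{j+1}}(\tau)=U^0_{k_{j+1}}(\tau,\tau_{j+1})z_{k_{j+1}}(\tau_{j+1})+o(A_j)
\qquad\text{on }I_j.
\end{equation*}
By \eqref{eq:Gamma}, for both $k=k_j$ and $k=k_{j+1}$ we therefore have
$|\hat w(k)|\leq(\sqrt2+o(1))A_j$ on $I_j$, and
$|\zeta_k(\tau_j)|=(1+o(1))A_j$. This proves (ii).

The frequency $k_{j-1}$ lies in $\cL_{j+1}$ and outside $\cB_j\cup\cB_{j+1}$.
By \eqref{eq:sums}, \eqref{eq:N2}, \eqref{eq:remainder} and the bounds on
$\beta$ and $\beta'$, we have $|f_{k_{j-1}}|\leq Cj^3\xi A_j^2$. So
\eqref{eq:Duhamel} gives (v).
\end{proof}

\section{The counterexample}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $j_0$ large. For $n>j_0$, take no pulses before $\tau_n$, and prescribe
\begin{equation*}
w_+=w_-=2A_n(\cos k_nx+\cos k_{n+1}x),\qquad w_3=w_4=0
\qquad\text{at }\tau=\tau_n.
\end{equation*}
These data satisfy $(\mathrm H_n)$. Applying Proposition~\ref{prop:step} for
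$j=n-1,\ldots,j_0$ gives a sound speed $c^{(n)}$ and a solution $w^{(n)}$ of
the corresponding reduced system on $[\tau_n,\tau_{j_0}]$. Iterating
Lemma~\ref{lemma:energy}, we find that on $I_j$, $j<n$,
\begin{equation*}
\|w^{(n)}\|_l\leq\sum_{i=j}^ne^{C_li^2}A_i\leq C_l'e^{-j^2}.
\end{equation*}
By \eqref{eq:w}, all derivatives of $w^{(n)}$ of order $l$ in $(\tau,x)$ are
then bounded on $I_j$ by $e^{C_lj-j^2}$, uniformly in $n$.

Along a subsequence, $c^{(n)}\to c$ and $w^{(n)}\to w$ locally uniformly with
all derivatives. By dominated convergence in \eqref{eq:eos-int}, the functions
$\rho$ and $p$ converge too. The limit solves the reduced system on
$(-\infty,\tau_{j_0}]$ and satisfies the same bounds. Moreover
\begin{equation}\label{eq:nonzero}
|\hat w_+(\tau_j,k_j)|\geq A_j/2\qquad\text{for all }j\geq j_0.
\end{equation}
The quantity $\mathcal C$ of Lemma~\ref{lemma:constraint} is $O(e^{Cj-j^2})$ on
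$I_j$. As it is independent of $\tau$, it vanishes. So the limit solves
\eqref{eq:Einstein}.

We check the properties of the equation of state. On $I_j$, $\log\rho$ is
comparable to $j$, and
\begin{equation*}
\frac{dp}{d\rho}=c^2=\frac13+O_*(\xi_j^{-1}),\qquad
\rho\,\frac{d^2p}{d\rho^2}=-\frac{4c^2\beta\rho}{3(\rho+p)}=O(j^3).
\end{equation*}
Together with \eqref{eq:background}, this gives \eqref{eq:eos-asymp}. For
$1\leq\rho\leq\rho(\tau_{j_0})$, the function $3p-\rho$ is a constant, which is
small when $j_0$ is large. We can therefore extend $p$ smoothly to $[0,1]$ with
$p(0)=0$ and $\frac14\leq dp/d\rho\leq\frac12$. The solution does not reach
these densities.

Next put $T=\int_{-\infty}^\tau\bar s$ and $\Omega=e^\tau$. By
\eqref{eq:background}, $T/\Omega\to1$. Also
\begin{equation*}
\frac{\Omega}{d\Omega/dT}=\bar s\to0,\qquad
\frac{d\bar s}{dT}=(\log\bar s)'=\frac12\Big(1+\frac{3p}\rho\Big)\to1.
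\end{equation*}
This is \eqref{eq:isotropic} with $\lambda=0$. We have
\begin{gather*}
\gt=\Omega^{-2}g=-e^{-2w_3}dT^2+e^{2w_4}dx^2+dy^2+dz^2,\\
\Omega u=e^{w_3}\cosh\psi\,\pa_T+e^{-w_4}\sinh\psi\,\pa_x.
\end{gather*}
Since $\pa_T=\bar s^{-1}\pa_\tau$, the derivatives of order $l$ of
$w_3,w_4,\psi$ in $(T,x)$ are bounded by $e^{C_lj-j^2}$ on $I_j$, where $T$ is
comparable to $e^{-j/20}$. So these functions extend smoothly by zero to
$T\leq0$. This proves (i) and (ii).

Finally, suppose that the Weyl tensor vanishes near $Y$. As in
Section~\ref{sec:rigid}, the Bianchi and Ricci identities show that $u$ is
shear-free and irrotational, and that $\rho$ and the expansion $\Theta$ are
constant in directions orthogonal to $u$. The sectional curvature of the
$(y,z)$-planes is $H^2$, and by conformal flatness it equals $\rho/3$. Since
the shear vanishes, $\Theta=3u(\tau)=3H\cosh\psi$. Hence $\cosh\psi$ is
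constant on each level set of $\rho$.

Near $Y$ these level sets are graphs over $\TT^3$, since $\pa_\tau\nu\to1$, and
they are orthogonal to $u$. At a maximum of $\tau$ on such a level set we have
$u=e_0$, that is, $\psi=0$. So $\psi$ vanishes identically near $Y$, and then
$\pa_x\nu=0$. Thus $w_+$ is independent of $x$ there, which contradicts
\eqref{eq:nonzero}. This proves (iii).
\end{proof}

\end{document}
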